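\documentclass{article}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\e}{{\rm e}}
\newcommand{\eps}{\varepsilon}
\newcommand{\PP}{\mathsf P}
\newcommand{\stat}[2]{\par\medskip\noindent{\bf #1.} {\em #2}\par\medskip}
\newcommand{\done}{\hfill$\Box$\par\medskip}

\begin{document}

\begin{center}
{\Large\bf Universal dynamics of the Korteweg--de Vries equation\\[1mm] on a finite interval}

\vspace{3mm}
Claude. Autonomous unpublished manuscript
\end{center}

\begin{abstract}
We consider the Korteweg--de Vries equation on $\{t>0,\;0<x<L\}$, with a
periodic Dirichlet datum at $x=0$ and constant data at $x=L$. We prove that,
in spite of its Lax pair, this problem has {\em arbitrary} dynamics. Every
smooth map of $\R^d$ is approximated, with any number of derivatives, by the
rescaled period map of a suitable datum, whose oscillation may be as small as
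we wish.

It follows that every diffeomorphism of a closed manifold occurs, up to a
small perturbation, on an attractor. In particular there are open sets of
periodic data with a chaotic attractor, near which the problem has {\em no}
continuous conserved quantity. Even for a solution starting from rest, the
unknown boundary values can reproduce any sequence of coin tosses. These
results hold on every interval if the level at $x=L$ is suitably chosen. For
an infinite sequence of lengths this level is zero.
\end{abstract}

\section{Introduction}

The Korteweg--de Vries (KdV) equation
\begin{equation}\label{kdv}
q_t+q_x+qq_x+q_{xxx}=0
\end{equation}
is completely integrable on the line and on the circle. On an interval
$0<x<L$ it requires three boundary conditions, and the standard choice is
\begin{equation}\label{bc}
q(0,t)=f_0(t),\qquad q(L,t)=g_0(t),\qquad q_x(L,t)=g_1(t).
\end{equation}
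The linearised equation has symbol $\omega(k)=i(k-k^3)$. Fokas and Pelloni
\cite{FP} solved it under the conditions (\ref{bc}). They used the global
relation to eliminate the unknown values $q_x(0,t)$, $q_{xx}(0,t)$,
$q_{xx}(L,t)$ by algebraic operations.

Their method is the linear version of a programme for equations with a Lax
pair \cite{FI,BFS}. In the nonlinear case the solution is expressed through a
Riemann--Hilbert problem, but the unknown boundary values satisfy nonlinear
equations. How much integrability survives depends on how these values behave.

\subsection*{Notations}
\begin{itemize}
\item[(i)] $H$ is the real space $L^2(0,L)$, with norm $|\cdot|$, and $B_R$ is
its open ball of radius $R$. A subscript $\C$ indicates complexification.
\item[(ii)] The {\em wavemaker problem} is equation (\ref{kdv}) with
\begin{equation}\label{wm}
q(0,t)=f(t),\qquad q(L,t)=q_x(L,t)=0 .
\end{equation}
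If $f$ has period $T$, the {\em period map} is
$\Psi_f:q(\cdot,0)\mapsto q(\cdot,T)$.
\item[(iii)] $L_n=2\pi\cdot7^{\,n-1/2}$, for $n\geq1$.
\end{itemize}

\subsection*{The problem and the results}
{\em Let the boundary data be periodic in $t$.

{\bf (i)} Is the resulting problem integrable? More generally, which dynamics
can its period map have?

{\bf (ii)} Do the unknown boundary values become periodic, or at least almost
periodic, as $t\to\infty$?}

\medskip
Question (ii) goes back to wave tank experiments \cite{BPS}. It has been
studied for linear equations on an interval in \cite{FPS}, and perturbatively
for integrable equations on the half line in \cite{LF,BL}. Usman and Zhang
\cite{UZ} proved that for $L=1$ and small $f$, the small solutions of
(\ref{kdv}), (\ref{wm}) become periodic. Concerning question (i), numerical
evidence of irregular behaviour was found for the sine-Gordon equation with a
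Robin condition \cite{ADP}; see \cite{AK} for a recent discussion. We know of
no earlier proof of chaos for an unperturbed integrable PDE with linear
boundary conditions.

Our main result says that there is no restriction at all on the dynamics.

\stat{Theorem 1}{For every $d\geq1$ there are a length $L=L_n$ and bounded
linear maps $\iota:\R^d\to H$, $\varpi:H\to\R^d$, with $\varpi\iota={\rm id}$,
which have the following property. Let $F:\R^d\to\R^d$ be smooth, and let
$r\geq1$, $R>0$, $\theta>0$. For every sufficiently small $\eps>0$ there is a
real trigonometric polynomial $f$, of some period $T$, with
$\|f\|_{C^r}<\theta$ and
\begin{equation}\label{main}
\big\|\,\eps^{-1}\Psi_f(\eps\,\cdot)-\iota\circ F\circ\varpi\,\big\|_{C^r(B_R)}<\theta .
\end{equation}}

\stat{Theorem 2}{Let $F$ be a smooth diffeomorphism of a closed manifold
$\Sigma$, and let $r\geq1$, $\theta>0$. There are a length $L$, depending only
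on $\dim\Sigma$, a trigonometric polynomial $f$ with $\|f\|_{C^r}<\theta$, and
a $C^r$ embedding $h:\Sigma\to H$, such that
$$\Psi_f\circ h=h\circ\tilde F,$$
where $\tilde F$ is a diffeomorphism $\theta$-close to $F$ in $C^r$. The
manifold $h(\Sigma)$ attracts, at an exponential rate, an open neighbourhood
of itself which contains $q=0$. Such a manifold exists for all data of the
same period which are sufficiently $C^1$-close to $f$.}

For example, let $F$ be a hyperbolic automorphism of a torus. By structural
stability \cite{KH}, $\tilde F$ is conjugate to $F$. Hence $\Psi_f$ has a
mixing attractor, whose entropy can be made arbitrarily large. A continuous
function invariant under $\Psi_f$ is constant on this attractor, since there
is a dense orbit. It is therefore constant on the open set attracted to it.
This answers question (i). The answer to question (ii) is also negative.

\stat{Theorem 3}{There are $L,T_0>0$ and $\chi\in C_c^\infty(0,T_0)$ with the
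following property. Given $r\geq1$ and $\theta>0$, there are $\eps>0$ and
trigonometric polynomials $f,g$, with a common period $T>T_0$ and with $C^r$
norms less than $\theta$, such that for every sequence of signs $s_j=\pm1$
there is $b\in[-3,3]$ for which the solution with $q(x,0)=0$ and wavemaker
datum $f+bg$ satisfies
$$
s_j\int_0^{T_0}q_{xx}(0,jT+t)\chi(t)\,dt\geq\frac\eps2,\qquad j=1,2,\ldots
$$}

These statements transfer to an interval of {\em any} length $L'$. Indeed, let
$\beta=L/L'$. If $q$ solves (\ref{kdv}), (\ref{wm}) on $(0,L)$, then
$\beta^2-1+\beta^2q(\beta x,\beta^3t)$ solves (\ref{kdv}) on $(0,L')$, with
$g_0=\beta^2-1$ and $g_1=0$.

Universality is known for several classes of PDEs in which one may choose the
potential, the nonlinearity or the underlying manifold \cite{Pol,Tao,TdL}.
Here the equation is fixed and integrable, and we choose one function of time.
The formulation by rescaled maps follows Turaev \cite{Tur}.

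\subsection*{The method}
The datum $f$ is assembled from pieces. Each piece performs one operation,
simultaneously on all initial conditions of size $\eps$.

\medskip
{\it (a) The neutral modes}

For $L=L_n$ the linearised problem has a space $M$ of undamped modes, of
dimension $2n$. All other modes decay. The lengths $L_n$ are among the
critical lengths discovered by Rosier \cite{Ros}.

\medskip
{\it (b) Linear operations}

A resonant datum translates $M$. A non-resonant one creates a wave which acts
on $M$ through a quadratic Hamiltonian, proportional to the mass of the wave.
This mass is an exponential sum, and the Gelfond--Schneider theorem shows that
it does not vanish. We obtain every affine symplectic map of $M$.

\medskip
{\it (c) One nonlinear operation}

When $f=0$, the motion along $M$ is governed by a cubic vector field. For
infinitely many $n$ this field dissipates energy. Expansions of this kind at
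critical lengths originate in \cite{CC}. The dissipation condition is the one
isolated by Nguyen \cite{Ng}, who checked it numerically in a finite range.

\medskip
{\it (d) Arithmetic}

Combining (b) and (c) we contract $M$ onto a Lagrangian subspace. The
coordinates of this subspace then serve as registers, in which any polynomial
can be evaluated. The calculus of vector fields used in this step comes from
geometric control theory \cite{JK,AS}. The use of registers is borrowed from
the approximation theory of narrow neural networks \cite{KL}.

\section{The ingredients of the method}

Let $A=-\partial_x-\partial_x^3$, with domain
$\{u\in H^3(0,L):u(0)=u(L)=u'(L)=0\}$. We use the following results of
\cite{Ros}; see also \cite{Cer,Ng}.

{\bf (i)} $A$ generates a contraction semigroup. For each $T>0$, the solution
of $v_t=Av+G$ satisfies
\begin{equation}\label{kato}
\|v\|_{C([0,T];H)}+\|v\|_{L^2(0,T;H^1)}+\|v_x(0,\cdot)\|_{L^2(0,T)}
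\leq C\big(|v(0)|+\|G\|_{L^1(0,T;H)}\big).
\end{equation}

{\bf (ii)} Let $M\subset H$ be the real span of the real and imaginary parts
of those eigenfunctions of $A$ which also satisfy $u'(0)=0$. There is one such
eigenfunction, with eigenvalue $i\tau$, for each real $\tau$ such that the
roots $k_1,k_2,k_3$ of
\begin{equation}\label{cubic}
k^3-k=\tau
\end{equation}
are distinct and $\e^{ik_1L}=\e^{ik_2L}=\e^{ik_3L}$. There are no others. The
spaces $M$ and $M^\perp$ are invariant, and $\e^{TA}$ has norm less than $1$
on $M^\perp$ for every $T>0$. (The last statement is the dual form of the
controllability of $M^\perp$ by the Neumann datum.)

{\bf (iii)} Real solutions of (\ref{kdv}), (\ref{wm}) with $f=0$ satisfy
\begin{equation}\label{energy}
|q(\cdot,T)|^2-|q(\cdot,0)|^2=-\int_0^Tq_x(0,t)^2dt .
\end{equation}

We write $\PP$ for the orthogonal projection onto $M$.

\subsection*{(a) The neutral modes}
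From now on $L=L_n=2\pi\sqrt\nu$, where $\nu=7^{2n-1}$. Put $m_j=k_j\sqrt\nu$.
The roots of (\ref{cubic}) satisfy
$$
m_1+m_2+m_3=0,\qquad m_1^2+m_1m_2+m_2^2=\nu,\qquad \tau=\nu^{-3/2}m_1m_2m_3 .
$$
In the situation of (ii) the $m_j$ differ by integers, so $3m_1\in\Z$. Writing
$m_2=m_1+l$ gives $3m_1^2=\nu-l^2-3m_1l\in\Z$. Hence the $m_j$ are integers.

The form $m_1^2+m_1m_2+m_2^2$ represents $7^{2n-1}$ in $12n$ ways. Since $\nu$
is neither a square nor a multiple of $3$, the $m_j$ are nonzero and distinct.
There are therefore $2n$ unordered triples, and $2n$ neutral frequencies
$$
0<\tau_1<\dots<\tau_n,\qquad \tau_{-a}=-\tau_a .
$$
They lie in $\nu^{-3/2}\Z$. Let $T_0=2\pi\nu^{3/2}$ and $S=\e^{T_0A}$. Then
$S$ is the identity on $M$ and a strict contraction on $M^\perp$. Below,
$\rho<1$ denotes a constant which may increase from line to line.

For every nonzero $\tau\in\nu^{-3/2}\Z$ the roots of (\ref{cubic}) are simple,
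because $4\nu^3$ is not divisible by $27$. Define
\begin{equation}\label{W}
W_\tau(x)=\sum_{j=1}^3w_j\e^{ik_jx},\qquad w_j=\frac{\tau}{k_j(3k_j^2-1)} .
\end{equation}
Then $W_\tau(x)\e^{i\tau t}$ is annihilated by
${\cal L}=\partial_t+\partial_x+\partial_x^3$, and
$$
W_\tau(0)=1,\qquad W_\tau'(0)=W_\tau''(0)=0,\qquad W_\tau'''(0)=-i\tau .
$$
The functions $W_{\tau_a}$ have period $L$. The neutral modes are
$\varphi_a=W_{\tau_a}'$. They are mutually orthogonal, and at both ends of the
interval
\begin{equation}\label{ends}
\varphi_a=\varphi_a'=0,\qquad\varphi_a''=-i\tau_a .
\end{equation}
We write $\PP u=\sum_az_a(u)\varphi_a$, where $a=\pm1,\dots,\pm n$. For real
$u$ we have $z_{-a}=\bar z_a$.

\subsection*{(b) The map over one step}
Let $f\in C^1[0,T_0]$. Subtracting $f(t)(1-x/L)^2$ from $q$ makes the boundary
conditions homogeneous. The bilinear map $(v,w)\mapsto(vw)_x$ is bounded from
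$L^2(0,T_0;H^1)^2$ to $L^1(0,T_0;H)$. By (\ref{kato}) and the implicit
function theorem, the solution is thus a holomorphic function of the small
complex data $f$ and $u=q(\cdot,0)$, in the norms of (\ref{kato}). We denote
its value at time $T_0$ by
$$
\Psi(f,u)=Su+Bf+O(\|f\|_{C^1}^2+|u|^2).
$$
This map and its first two derivatives are bounded on a fixed complex ball.

Integration by parts and (\ref{ends}) give
$$
z_a(Bf)=\frac{i\tau_a}{|\varphi_a|^2}\int_0^{T_0}\e^{-i\tau_at}f(t)\,dt .
$$
We can therefore fix a $2n$-dimensional space ${\cal C}$ of real functions in
$C_c^\infty(0,T_0)$ such that $\PP B:{\cal C}\to M$ is bijective.

\subsection*{(c) The interaction of a wave with the neutral modes}
For $z\in M$ let $\ell_t(z)=\sum_bz_b\e^{i\tau_bt}$.

\stat{Lemma 2.1}{Let $V$ be a smooth solution of ${\cal L}V=0$ with period
$T_0$ in $t$, and let $I(t)=V(L,t)-V(0,t)$. Let $w=\e^{tA}z$ with $z\in M$,
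and let $v_t=Av-(V_xw)_x$, $v(0)=0$. Then
\begin{equation}\label{coupling}
z_a(v(T_0))=-\frac{i\tau_a}{3|\varphi_a|^2}\int_0^{T_0}I(t)\ell_t(z)\e^{-i\tau_at}dt .
\end{equation}}

Indeed, $w=U_x$ with $U=\sum_bz_bW_{\tau_b}(x)\e^{i\tau_bt}$. We have
${\cal L}U=0$ and $U(0,t)=U(L,t)=\ell_t(z)$. The product rule gives the
classical identity
\begin{equation}\label{product}
{\cal L}(VU)=3(V_xU_x)_x .
\end{equation}
By Duhamel's formula,
$$
|\varphi_a|^2z_a(v(T_0))=-\frac13\int_0^{T_0}\!\!\int_0^L{\cal L}(VU)\,
\bar\varphi_a\e^{-i\tau_at}dx\,dt .
$$
Integrate by parts. By periodicity and (\ref{ends}), only the boundary term
$[VU\bar\varphi_a'']_0^L=i\tau_aI(t)\ell_t(z)$ remains. \done

Equip $M$ with the real symplectic structure whose Poisson brackets are
$$
\{z_a,z_b\}=-\frac{i\tau_a}{6|\varphi_a|^2}\,\delta_{a,-b}.
$$
Then the right hand side of (\ref{coupling}) is the vector field of the
Hamiltonian
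\begin{equation}\label{ham}
\int_0^{T_0}I(t)\,\ell_t(z)^2dt .
\end{equation}

Let $Q(u)$ be the quadratic Taylor term of $\Psi(0,u)$. Taking $V=U/2$ in the
lemma, for which $I=0$, we find
\begin{equation}\label{noquad}
\PP Q(z)=0,\qquad z\in M .
\end{equation}

\section{The non-vanishing of two exponential sums}

\stat{Lemma 3.1}{If $\tau\in\nu^{-3/2}\Z$ and $\tau>\tau_n$, then
$W_\tau(-L)\neq1$.}

Suppose that $W_\tau(-L)=1$. Complex conjugation permutes the roots $k_j$, so
$W_\tau(L)=1$ as well. The numbers $E_j=\e^{ik_jL}=\e^{2\pi im_j}$ have
product $1$. Hence $(E_1,E_2)$ is a common zero of the Laurent polynomials
$$
w_1E_1+w_2E_2+\frac{w_3}{E_1E_2}-1,\qquad
\frac{w_1}{E_1}+\frac{w_2}{E_2}+w_3E_1E_2-1 ,
$$
whose coefficients are nonzero algebraic numbers.

The Newton polygons of these polynomials are the triangle with vertices
$(1,0)$, $(0,1)$, $(-1,-1)$, and its negative. Their edges are primitive
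lattice vectors. Hence neither triangle is a nontrivial Minkowski sum of
lattice polygons, and both polynomials are irreducible. The triangles are not
translates of one another, so the polynomials are coprime. They therefore have
finitely many common zeros, all algebraic.

Thus each $E_j=(-1)^{2m_j}$ is algebraic. By the Gelfond--Schneider theorem
\cite{Bak}, $(-1)^\beta$ is transcendental whenever $\beta$ is algebraic and
not rational. So the $m_j$ are rational. They are roots of the monic integer
polynomial $m^3-\nu m-\nu^{3/2}\tau$, hence integers. But then $\tau$ is a
neutral frequency, contrary to $\tau>\tau_n$. \done

The triple $7^{n-1}(-1,-2,3)$ shows that $\tau_*=6\cdot7^{-3/2}$ is a neutral
frequency for every $n$.

\stat{Lemma 3.2}{For infinitely many $n$, the problem
\begin{equation}\label{over}
h'''+h'+2i\tau_*h=0,\qquad h(0)=h(L_n)=1,\qquad h'(0)=h'(L_n)=0
\end{equation}
has no solution.}

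Indeed, for $\tau=2\tau_*$ the roots of (\ref{cubic}) are $k=m/\sqrt7$, where
$m^3-7m=12$. This cubic has no rational root and has negative discriminant.
Let $k_1$ be real, ${\rm Im}\,k_2>0$ and $k_3=\bar k_2$. Put
$E_n=\e^{ik_1L_n}$, so that $E_{n+1}=E_n^7$.

Suppose that for all large $n$ there is a solution
$$
h=c_1\e^{ik_1x}+c_2\e^{ik_2x}+c_3\e^{ik_3(x-L_n)} .
$$
As $n\to\infty$, the conditions at the two ends give
$$
(c_1,c_2)=\frac{(k_2,-k_1)}{k_2-k_1}+o(|c_3|),\qquad
(c_1E_n,c_3)=\frac{(k_3,-k_1)}{k_3-k_1}+o(|c_2|).
$$
Hence the $c_j$ are bounded and $E_n$ converges. The limit is a fixed point of
the expanding map $E\mapsto E^7$ of the circle, so $E_n$ is eventually equal
to it. Thus $E_n^6=1$ for large $n$. Since
$E_n=\exp(2\pi i\,7^{n-1}k_1\sqrt7)$, this makes $k_1\sqrt7$ rational, a
contradiction. \done

We fix an $n\geq2d+4$ for which (\ref{over}) has no solution.

\section{The construction of the boundary datum}

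Fix $r\geq1$. A {\em programme} is a real function $f\in C_c^\infty(0,JT_0)$,
for some integer $J$. We write $\Psi_f$ for the corresponding composition of
$J$ steps.

A family of programmes $f_\eps$, whose durations may depend on $\eps$, is
{\em admissible for $R$} if, as $\eps\to0$,
\begin{itemize}
\item $\|f_\eps\|_{C^r}\to0$;
\item the states at the times $jT_0$, starting from $\eps u$, tend to zero
uniformly in $j$ and in $u\in H_\C$, $|u|\leq R$.
\end{itemize}
For a real polynomial map $F:M\to M$ define
$$
e_R(F)=\inf\;\limsup_{\eps\to0}\;\sup_{u\in H_\C,\,|u|\leq R}
\big|\eps^{-1}\Psi_{f_\eps}(\eps u)-F(\PP u)\big|,
$$
the infimum being over admissible families. We call the {\em map} $F$
attainable if $e_R(F)=0$ for all $R$. We call a polynomial {\em vector field}
$Z$ attainable if $e_R({\rm id}+sZ)=o(s)$ as $s\downarrow0$, for all $R$.

Suprema and Lipschitz constants below refer to complex balls. Clearly
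$e_R(F)\leq e_R(G)+\sup_{|z|\leq R}|F-G|$. Concatenation of programmes gives
\begin{equation}\label{comp}
e_R(G\circ F)\leq e_{R'}(G)+{\rm Lip}_{R'}(G)\,e_R(F),
\qquad R'>\sup_{|z|\leq R}|F|+e_R(F).
\end{equation}
These two inequalities yield the following rules.

{\bf (R1)} Attainable maps are closed under composition and locally uniform
limits.

{\bf (R2)} Attainable fields form a convex cone, closed under locally uniform
limits. This cone is invariant under conjugation by any affine map which is
attainable together with its inverse.

{\bf (R3)} A linear field $D$ is attainable if and only if the maps $\e^{tD}$,
$t>0$, are attainable.

For (R3), note that $\e^{sD}={\rm id}+sD+O(s^2)$. In the other direction,
$({\rm id}+tD/j)^j$ is a composition of $j$ maps, each with error $o(1/j)$,
and the partial products are uniformly bounded.

\subsection*{(a) Affine symplectic maps}

\stat{Lemma 4.1}{All translations of $M$ and all linear symplectic maps of $M$
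are attainable.}

We begin with a general estimate. Consider a programme with
$J=O(\eps^{-1/2})$ steps $f_j$, and let $u_j$ be the states which it produces
from $u_0=0$. Suppose that the numbers $|u_j|+\|f_j\|_{C^1}$ tend uniformly to
zero and have bounded sum. The derivatives $T_j=D_u\Psi(f_j,u_j)$ have norms
at most $1+C(|u_j|+\|f_j\|_{C^1})$, so their products are bounded. Taylor's
formula and induction give, for $|u|\leq R$,
\begin{equation}\label{taylor}
\Psi_f(\eps u)=u_J+\eps\,T_{J-1}\cdots T_0u+O(J\eps^2).
\end{equation}
The same formula holds at the intermediate steps.

{\it Translations.} Take $g\in{\cal C}$. Apply $\eps g$ in the first step and
the zero datum in the next $\lfloor\eps^{-1/2}\rfloor$ steps. Since
$S^j\to\PP$, formula (\ref{taylor}) gives
$\eps^{-1}\Psi_f(\eps u)\to\PP u+\PP Bg$.

{\it A periodic wave.} Let $\tau=\tau_n+\tau_m$ with $1\leq m\leq n$, let
$\gamma\in\C$, and put
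$$
V={\rm Re}\big(\gamma\,W_\tau(x-L)\e^{i\tau t}\big),\qquad
f^0(t)=V_x(0,t),\qquad u^0=V_x(\cdot,0).
$$
Then $V_x$ is a periodic solution of the linearised wavemaker problem with
datum $f^0$. Hence $Su^0+Bf^0=u^0$.

The map $(g,y)\mapsto Bg+(S-1)y$ is an isomorphism of
${\cal C}\times M^\perp$ onto $H$. By the implicit function theorem, for small
$\delta$ there are
$$
f^\delta=\delta f^0+g^\delta,\qquad u^\delta=\delta u^0+O(\delta^2),\qquad
g^\delta\in{\cal C},\quad g^\delta=O(\delta^2),
$$
with $\Psi(f^\delta,u^\delta)=u^\delta$. The corresponding solution is
$\delta V_x+O(\delta^2)$. Therefore
$$
D_u\Psi(f^\delta,u^\delta)=S+\delta K+O(\delta^2),
$$
where the restriction $K_M$ of $\PP K$ to $M$ is the linear field
(\ref{coupling}), with
\begin{equation}\label{mass}
I(t)={\rm Re}\big(\gamma\,(1-W_\tau(-L))\,\e^{i\tau t}\big).
\end{equation}

{\it Switching the wave on and off.} Let $\delta=\sqrt\eps$ and
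$N=\lfloor1/\delta\rfloor$, and let $\Gamma=(\PP B|_{\cal C})^{-1}\PP$. We
define a programme along the trajectory $u_j$ which starts at $0$:
\begin{itemize}
\item one step in which $f^\delta$ is switched on by a fixed smooth cutoff;
\item $N$ steps with datum $f^\delta-\Gamma(u_j-u^\delta)$;
\item one step in which $f^\delta$ is switched off;
\item $N$ steps with datum $-\Gamma u_j$.
\end{itemize}
The result is one smooth function of $t$, of size $O(\delta)$ in $C^r$. This
same function is then applied to every initial condition.

The operator $S-B\Gamma$ maps $H$ into $M^\perp$ and equals $S$ there, so its
powers decay geometrically. Count $j$ from the beginning of each of the two
long stages. In the first, $u_j-u^\delta=O(\delta\rho^j)$ and
$T_j=S+\delta K+O(\delta^2+\delta\rho^j)$. In the second,
$u_j=O(\delta\rho^j)$ and $T_j=S+O(\delta\rho^j)$. In the two switching steps
$T_j=S+O(\delta)$. Thus (\ref{taylor}) applies, $u_J=o(\eps)$, and
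$$
T_{J-1}\cdots T_0=S^{N+1}(S+\delta K)^NS+O(\delta).
$$
Write $(S+\delta K)^ju=z^{(j)}+y^{(j)}$, with $z^{(j)}\in M$ and
$y^{(j)}\in M^\perp$. For $j\leq N$ and $|u|\leq R$ we have
$y^{(j)}=O(\rho^j+\delta)$, and hence
$$
z^{(j+1)}=(1+\delta K_M)z^{(j)}+O(\delta\rho^j+\delta^2).
$$
The product therefore converges in norm to $\e^{K_M}\PP$. So $\e^{K_M}$ is
attainable.

{\it Generation of the group.} By Lemma 3.1, the coefficient of $\e^{i\tau t}$
in (\ref{mass}) is an arbitrary complex number. By (\ref{ham}), the flows of
the real and imaginary parts of
$$
h_\tau=\sum_{\tau_a+\tau_b=\tau}z_az_b,\qquad \tau=\tau_n+\tau_m,
$$
are attainable in both directions of time. Let ${\mathfrak g}$ be the complex
Lie algebra generated by the $h_\tau$ and their conjugates.

The case $m=n$ gives $z_n^2,z_{-n}^2\in{\mathfrak g}$, hence
$z_nz_{-n}\in{\mathfrak g}$. For $m<n$, the only monomial of $h_\tau$ which
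involves $z_{\pm n}$ is $z_nz_m$. The bracket with $z_nz_{-n}$ isolates it.
Conjugation and brackets with $z_{\pm n}^2$ then give $z_{\pm n}z_a$ for all
$|a|<n$. Finally, $\{z_nz_a,z_{-n}z_b\}$ is a nonzero multiple of $z_az_b$,
modulo $z_nz_{-n}$.

Thus ${\mathfrak g}$ contains all quadratic forms. Since the symplectic group
is connected, it is the closure of the group generated by these flows, and
(R1) completes the proof. \done

\subsection*{(b) The cubic field}
By (\ref{noquad}) we may define $Y(z)=(1-S)^{-1}Q(z)\in M^\perp$ for $z\in M$.
Let $X(z)$ be the cubic Taylor term of $\PP\Psi(0,z+Y(z))$.

\stat{Lemma 4.2}{The field $X$ is attainable. Moreover
$\langle X(z),z\rangle\leq0$ on $M$, with strict inequality for some $z$.}

Indeed, use the coordinates $z=\PP u$, $y=u-z-Y(z)$. In them one step with
zero datum reads
\begin{align*}
z&\mapsto z+X(z)+O\big(|y|(|z|+|y|)+|z|^4\big),\\
y&\mapsto Sy+O\big(|y|(|z|+|y|)+|z|^3\big).
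\end{align*}
Start from $\eps u$ with $|u|\leq R$. As long as $|z^{(j)}|\leq(R+1)\eps$, we
have $y^{(j)}=O(\rho^j\eps+\eps^3)$, and so
$$
z^{(j+1)}=z^{(j)}+X(z^{(j)})+O(\rho^j\eps^2+\eps^4).
$$
For $s$ small in terms of $R$, this persists for $\lfloor s/\eps^2\rfloor$
steps. After these steps the state, divided by $\eps$, is
$\PP u+sX(\PP u)+O(s^2)+o(1)$. Hence $e_R({\rm id}+sX)=O(s^2)$.

Now let $z$ be real, and let $q=\eps q_1+\eps^2q_2+O(\eps^3)$ be the solution
with initial value $\eps z+\eps^2Y(z)$. Here $q_1=\e^{tA}z$, and $q_2$ is a
$T_0$-periodic solution of $\partial_tq_2=Aq_2-q_1\partial_xq_1$. The
increment of $q$ over one step is $\eps^3X(z)$, plus an $O(\eps^3)$ element of
$M^\perp$, plus $O(\eps^4)$. Since $\partial_xq_1(0,t)=0$, the terms of order
$\eps^4$ in (\ref{energy}) give
\begin{equation}\label{diss}
2\langle X(z),z\rangle=-\int_0^{T_0}\big(\partial_xq_2(0,t)\big)^2dt .
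\end{equation}

Take $z=\varphi+\bar\varphi$, where $\varphi=W'_{\tau_*}$. Neither $0$ nor
$2\tau_*$ is a neutral frequency, the latter because (\ref{cubic}) then has
non-real roots. Hence, up to a solution with values in $M$,
$$
q_2=v_0(x)+2\,{\rm Re}\big(v(x)\e^{2i\tau_*t}\big),
$$
where $v_0$ and $v$ lie in the domain of $A$ and
$v'''+v'+2i\tau_*v=-\varphi\varphi'$. If (\ref{diss}) vanished, we would have
$v'(0)=0$. By (\ref{product}), $h=6v+W_{\tau_*}^2$ would then solve
(\ref{over}). This contradicts the choice of $n$. \done

\subsection*{(c) Contraction onto a Lagrangian subspace}

\stat{Lemma 4.3}{Let $(x,\xi)\in\R^n\times\R^n$ be linear symplectic
coordinates on $M$. For every real $n\times n$ matrix $G$, the map
$(x,\xi)\mapsto(Gx,0)$ is attainable.}

By Lemma 4.2 and the divergence theorem on the unit ball of $M$, there is
$c\in M$ such that $D=DX(c)$ has negative trace. Constant fields and
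translates of $X$ are attainable. So by (R2) the field
$$
Dz=\lim_{\mu\to\infty}\big(\mu^{-2}X(\mu c+z)-\mu X(c)\big)
$$
is attainable. Average its conjugates over the subgroup $U(n)$ of the
symplectic group. The average is attainable, commutes with $U(n)$ and has the
same trace. It is therefore a complex scalar $\alpha+i\alpha'$ with
$\alpha<0$. Multiplication by $-i\alpha'$ is a linear Hamiltonian field, so it
is attainable too. Adding it, we find that $-{\rm id}$ is an attainable field.

For invertible $G$, compose the map $\e^{-t}{\rm id}$ with the symplectic map
$(x,\xi)\mapsto(\e^tGx,\e^{-t}(G^T)^{-1}\xi)$, and let $t\to\infty$. Singular
matrices are limits of invertible ones. \done

\subsection*{(d) Polynomial maps}

\stat{Lemma 4.4}{There are symplectic coordinates $(x,\xi)$, and a polynomial
$\sigma$ of degree at least two, such that the map
\begin{equation}\label{gate}
(x,\xi)\mapsto\big(x_1,\dots,x_{n-1},\sigma(x_1);\,0\big)
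\end{equation}
is attainable.}

There is a vector $v\in M$ such that the range of $DX(v)$ is not contained in
$\R v$. Otherwise Euler's identity would give $X(v)=a(v)v$, with $a$ smooth
away from $0$. Then $DX(v)c=a(v)c$ modulo $\R v$ for all $c$, which forces
$a=0$ and $X=0$.

Choose a linear form $\eta$ and a vector $c$ with $\eta(v)=0$ and
$\eta(DX(v)c)\neq0$. After a small perturbation of $\eta$ preserving these
conditions, the vector $v'$ symplectically dual to $\eta$ is independent of
$v$. As $v$ and $v'$ are symplectically orthogonal, there are symplectic
coordinates in which $v=\partial/\partial x_1$ and $\eta=x_n$. Set
$\sigma(t)=\eta(X(c+tv))$. Since $X$ is a homogeneous cubic, the coefficient
of $t^2$ in $\sigma$ is $\eta(DX(v)c)\neq0$.

For small $\kappa,s>0$, apply the following maps in turn:
\begin{itemize}
\item $(x,\xi)\mapsto c+(x_1,\kappa x_2,\dots,\kappa x_{n-1},0;\,0)$;
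\item ${\rm id}+sX$, followed by translation by $-c$;
\item $(x,\xi)\mapsto(x_1,x_2/\kappa,\dots,x_{n-1}/\kappa,x_n/s;\,0)$.
\end{itemize}
The first and last are attainable, by Lemmas 4.1 and 4.3. For fixed $\kappa$,
the error $e_R$ of the composition is $O(1/s)\cdot o(s)$ by (\ref{comp}). As
$s\to0$ and then $\kappa\to0$, the composition converges locally uniformly to
(\ref{gate}). \done

Let $\iota$ place a vector of $\R^d$ in the coordinates $x_2,\dots,x_{d+1}$,
the other coordinates being zero. Let $\varpi u$ consist of these $d$
coordinates of $\PP u$.

\stat{Proposition 4.5}{For every polynomial map $F:\R^d\to\R^d$, the map
$\iota F\varpi$ is attainable.}

Indeed, regard $x_2,\dots,x_{n-1}$ as registers. There are at least $2d+2$ of
them, and every affine operation on $x$ is attainable. Load an affine function
$a$ of the registers into $x_1$, apply (\ref{gate}), and add a multiple of
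$x_n$ to a register. This adds a multiple of $\sigma(a)$ to that register and
leaves the others unchanged.

The translates of $\sigma$ span all polynomials of degree at most
$\deg\sigma$, so we can add multiples of $a^2$ in the same way. Since
$4ab=(a+b)^2-(a-b)^2$, we can add the product of two registers to a third.

Keep the argument in $d$ registers and clear the rest. Form each monomial of
$F$ by successive multiplications, using two registers alternately. Accumulate
the components of $F$ in $d$ further registers. Finally move the result to
$x_2,\dots,x_{d+1}$ and clear all other coordinates. Rule (R1) gives the
claim. \done

\section{The dynamics of the solution}

\subsection*{Proof of Theorem 1}
By the Weierstrass theorem in $C^r$ we may assume that $F$ is a polynomial.
Let $\theta'>0$. By Proposition 4.5, for all small $\eps$ there is a programme
$f$ with $\|f\|_{C^r}<\theta'$ such that
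\begin{equation}\label{cx}
|\eps^{-1}\Psi_f(\eps u)-\iota F(\varpi u)|<\theta',
\qquad u\in H_\C,\quad|u|\leq R+1 .
\end{equation}
Extend $f$ periodically, with its duration $T$ as period. The extension is
smooth, so its Fej\'er means converge to it in $C^r$.

All intermediate states lie well inside the ball on which $\Psi$ is Lipschitz.
Hence, for fixed $\eps$, inequality (\ref{cx}) holds with $2\theta'$ in place
of $\theta'$ for every datum sufficiently $C^1$-close to $f$. In particular it
holds for a Fej\'er mean of high order. If $\theta'$ is small enough, Cauchy's
estimates give (\ref{main}). \done

\subsection*{Proof of Theorem 2}
Embed $\Sigma$ in $\R^d$, with $d=2\dim\Sigma+1$, so that $0\in\Sigma$. Let
${\cal N}$ be a thin tubular neighbourhood, with nearest point projection
$\varrho$. Choose a smooth map of $\R^d$ equal to $F\circ\varrho$ on
${\cal N}$. Apply Theorem 1 to it, with $r+1$ derivatives and
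$R>1+\max_\Sigma|\iota x|$. On the open set
$$
{\cal U}=\{u\in B_R:\varpi u\in{\cal N}\}\ni0 ,
$$
the map $G=\eps^{-1}\Psi_f(\eps\,\cdot)$ is then as close as we wish in
$C^{r+1}$ to $\iota F\varrho\varpi$. By the previous proof this remains true
for data near $f$. The graph transform argument of the Appendix produces the
invariant manifold of $G$, and we multiply it by $\eps$. \done

\subsection*{Proof of Theorem 3}
Take $d=1$, and let $F$ be a polynomial with $F(0)=0$, $F(\pm1)=-6$ and
$F(\pm2)=6$. Let $R>1+|\iota|\,(3+\max_{[-2,2]}|F|)$. Concatenate one step
with zero datum, a programme for $\iota F\varpi$, and the programme of Lemma
4.1 for the translation by $\iota b$. The resulting datum is affine in $b$,
and the estimates are uniform for $|b|\leq3$.

Passing to Fej\'er means we obtain trigonometric polynomials $f,g$. For any
prescribed $\theta'>0$ we can arrange that
\begin{equation}\label{fam}
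\big|\eps^{-1}\Psi_{f+bg}(\eps u)-\iota(F(\varpi u)+b)\big|<\theta',
\qquad u\in B_R,\quad|b|\leq3,
\end{equation}
and that $\|f+bg\|_{C^1[0,T_0]}<\theta'\eps$.

For the solution starting from rest put $u_j(b)=\eps^{-1}q(\cdot,jT)$ and
$x_j(b)=\varpi u_j(b)$. We construct nested closed intervals $K_j$, on which
$u_j$ is continuous with values in $B_R$, and on which $x_j$ takes values both
below $-2$ and above $2$. Since $x_1=b+O(\theta')$, we may take $K_1=[-3,3]$.
Given $K_j$, choose a subinterval $K_{j+1}$ which $x_j$ maps onto $s_j[1,2]$,
end points going to end points. By (\ref{fam}) it has the required properties.
For $b\in\bigcap_jK_j$ we obtain $s_jx_j\geq1$ for all $j\geq1$.

It remains to read $x_j$ from the boundary. Let $\psi$ be smooth, equal to $1$
near $x=0$ and to $0$ near $x=L$. The boundary value $q_{xx}(0,\cdot)$ is the
distribution given by
$$
q_{xx}(0,t)=\frac{d}{dt}\int_0^Lq\psi\,dx-q(0,t)-\frac{q(0,t)^2}2
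-\int_0^L\Big(q(\psi'+\psi''')+\frac{q^2}2\psi'\Big)dx .
$$
Hence, for $\chi\in C_c^\infty(0,T_0)$, its pairing with $\chi$ is an analytic
function of the data of one step. By (\ref{ends}), for zero boundary datum and
initial value $z\in M$, the linear part of this function is
$$
-\sum_ai\tau_az_a\int_0^{T_0}\e^{i\tau_at}\chi(t)\,dt .
$$
Choose a real $\chi$ for which this equals $\varpi z$. Since
$u_j=\iota x_j+O(\theta')$, we get
$$
\int_0^{T_0}q_{xx}(0,jT+t)\chi(t)\,dt=\eps\big(x_j+O(\theta')+O(\eps)\big),
$$
uniformly in $j$. The theorem follows for small $\theta'$ and $\eps$. \done

\section{Conclusions}
For the linearised KdV equation, the global relation determines the unknown
boundary values by solving three linear equations \cite{FP}. For the KdV
equation itself, under the same boundary conditions, these values can carry
arbitrary finite dimensional dynamics. The Lax pair and the global relation
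remain valid for the solutions constructed here. They cannot, however, reduce
the problem with general periodic data to almost periodic motion, or provide
it with continuous conserved quantities.

We add three remarks.

{\bf (1)} For $L=1$, a small periodic datum has a stable periodic response
\cite{UZ}. Theorem 2 shows that at infinitely many lengths no smallness
condition in any $C^r$ norm makes all small solutions eventually periodic.

{\bf (2)} The realisation of $F$ is approximate. It is exact, up to conjugacy,
when $F$ is structurally stable, and it preserves every property which is open
in some $C^r$ topology. For example, one datum can have any prescribed finite
number of coexisting stable subharmonic responses.

{\bf (3)} The datum is designed for the given map, and its period is very
long. We do not know whether chaos occurs for a purely sinusoidal datum, or
for constant data (\ref{bc}).

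\section*{Appendix}
\subsection*{The invariant manifold}
We use the notation of the proof of Theorem 2. Let
$p=\varrho\varpi:{\cal U}\to\Sigma$ and $G_0=\iota Fp$, and suppose that
$\|G-G_0\|_{C^{r+1}({\cal U})}\leq\theta'$. The fibres of $p$ are convex, and
$G_0$ is constant on each of them. For small $\theta'$ we have
$G({\cal U})\subset{\cal U}$.

Let ${\cal K}$ be the set of maps $h:\Sigma\to{\cal U}$ with $ph={\rm id}$ and
$\|h-\iota\|_{C^{r,1}}\leq a$, where $a>0$ is small and fixed. It is complete
in the uniform metric. For $h\in{\cal K}$ we have $G_0h=\iota F$, so
$Gh=\iota F+O(\theta')$ in $C^{r,1}$. Hence $F_h=pGh$ is a diffeomorphism
$O(\theta')$-close to $F$, and
$$
h^\sharp=G\circ h\circ F_h^{-1}=\iota+O(\theta')
$$
belongs to ${\cal K}$.

For $u\in{\cal U}$, the points $u$ and $h(pu)$ lie in the same fibre.
Therefore $|Gu-Gh(pu)|\leq\theta'|u-h(pu)|$. The map
$w\mapsto w-h^\sharp(pw)$ is Lipschitz near $\iota\Sigma$ and vanishes at
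$Gh(pu)$. It follows that
$$
|Gu-h^\sharp(pGu)|\leq C\theta'\,|u-h(pu)|,\qquad u\in{\cal U}.
$$
Taking $u$ in the image of another element of ${\cal K}$, we see that
$h\mapsto h^\sharp$ is a contraction when $C\theta'<1$. Its fixed point
satisfies $Gh=hF_h$, and it is an embedding because $ph={\rm id}$. The same
inequality shows that every orbit in ${\cal U}$ approaches $h(\Sigma)$
geometrically.

\end{document}
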